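# The Unanimous Vote Problem with Costs: an Exact Algorithm, an FPTAS, and NP-Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unanimous Vote problem asks for the cheapest fixed order in which to flip $n$ biased coins until both a head and a tail have appeared. Duman Keles, Hellerstein, Marwaha, Musco and Yang solved it in polynomial time for unit costs and asked what happens with general costs. We answer this question. The problem remains solvable exactly in polynomial time when the cost of a coin is any nonnegative concave function of its bias. For arbitrary costs it has a fully polynomial-time approximation scheme (FPTAS), where the best previous ratio was 2. It is NP-hard already when every cost is 1 or 2. The FPTAS extends to dice with any fixed number of faces, and the hardness extends to three-sided dice with unit costs.

## 1. Introduction

There are $n$ independent dice with $d\ge2$ faces. Die $i$ shows face $f$ with probability $p_{if}$ and costs $c_i\ge 0$ to roll. All data are rational. We fix an ordering $\sigma$ and roll until two different faces have appeared or all dice are used. The goal is to minimize the expected cost

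$$
\operatorname{cost}(\sigma)=c_{\sigma(1)}+\sum_{j=2}^n c_{\sigma(j)}\sum_{f=1}^d\ \prod_{t<j}p_{\sigma(t)f}.
$$

For $d=2$ the dice are coins, and $p_i$ denotes the probability of heads. This case is the non-adaptive stochastic evaluation of the not-all-equal function.

### Previous results

- **Unit-cost coins.** Gkenosis, Grammel, Hellerstein and Kletenik [4] gave a $1.618$-approximation. Duman Keles et al. [3] gave an exact $O(n\log n)$ algorithm. Their first open question is the extension to non-unit costs.
- **Coins with arbitrary costs.** To my knowledge, the best known result is the 2-approximation of [4], and no hardness result was known.
- **Unit-cost dice.** Brody, Diwan, Hellerstein and Lidbetter [2] gave a PTAS, which enumerates the first $\lceil1/\varepsilon\rceil$ positions. They also proved NP-hardness when $d$ is part of the input.

The PTAS of Nielsen, Rohwedder and Schewior [8] for the related $k$-of-$n$ problem also requires unit costs.

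### New results

**Theorem 1 (exact algorithm).** Suppose $d=2$ and $c_i=\phi(p_i)$ for some concave function $\phi:[0,1]\to[0,\infty)$. Then an optimal ordering can be found in polynomial time, using $O(n^4)$ arithmetic operations.

Constant $\phi$ is the case solved in [3]. Theorem 1 also covers different prices for observing a head and a tail, and costs given by the entropy or variance of the coin.

**Theorem 2 (FPTAS).** For arbitrary costs and $0<\varepsilon\le1$, an ordering of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be found deterministically in time $(|I|/\varepsilon)^{O(d)}$, where $|I|$ is the input length. This is an FPTAS for coins, and for every fixed $d$.

**Theorem 3 (hardness).** Deciding whether some ordering has cost at most a given rational is NP-complete in each of these cases:

- (a) $d=2$ and all costs lie in $\{1,2\}$;
- (b) $d=3$ and all costs equal 1.

Thus, unless P = NP, the theorem of [3] does not extend in full to a second cost value or a third face, and Theorem 2 cannot be made exact. Part (a) also shows that non-adaptive stochastic score classification is NP-hard with unit weights and arbitrary costs. This settles that case of a question in [4].

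For unit-cost coins the algorithm of [3] remains faster than ours. For unit-cost dice, Theorem 2 improves on [2] when $d$ is fixed.

Sections 3, 4 and 5 prove the three theorems. They are independent, and notation introduced in each is local to it.

## 2. Preliminaries

Swapping the first two dice never changes the cost. As in [4], our algorithms try every choice of first die. What remains is the following *rooted problem*, in which the weights $w_f\ge0$ are the probabilities of the first die. For a set $S$ of the other dice, define the *masses* and their total by

$$
A_f(S)=w_f\prod_{i\in S}p_{if},\qquad U(S)=\sum_fA_f(S).
$$

We must minimize

$$
F(\sigma)=\sum_j c_{\sigma(j)}\,U(\{\sigma(1),\dots,\sigma(j-1)\}).
$$

The function $U$ is nonincreasing under inclusion. Reordering a contiguous segment changes only the terms of that segment.

The objective is a sum of one contribution per face. If $i,j$ directly follow the prefix $S$, then replacing $i,j$ by $j,i$ lowers the contribution of face $f$ by

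$$
A_f(S)\,\bigl(c_i(1-p_{jf})-c_j(1-p_{if})\bigr). \tag{1}
$$

This gives the classical ratio rule [6]: sorting a segment by increasing $c_i/(1-p_{if})$ minimizes the contribution of face $f$.

## 3. Concave costs

We identify a coin with its probability of heads and write $\bar x=1-x$. Call a rooted instance *generic* if $0<p_1<\dots<p_n<1$, both weights are positive, and $\phi$ is positive and strictly concave. We treat generic instances first.

If $A$ and $B$ are the heads and tails masses of a prefix, call $A/B$ the *odds* at that point.

For $x<y$, let $\ell(t)=\alpha\bar t+\beta t$ be the line that agrees with $\phi$ at $x$ and $y$. Since $\ell\ge\phi$ outside $(x,y)$, we have $\alpha,\beta>0$. Put $\tau(x,y)=\alpha/\beta$.

The function $\tau$ is strictly increasing in each argument. Indeed, moving one endpoint of the chord to the right rotates the line about the other endpoint to a smaller slope. This raises $\ell(0)$ and lowers $\ell(1)$.

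By (1), the order $x,y$ costs $(y-x)(\alpha B-\beta A)$ more than the order $y,x$. Hence:

> **Adjacent rule.** Let $x<y$ be adjacent in an optimal ordering. The odds just before the pair are at least $\tau(x,y)$ if $x$ comes first, and at most $\tau(x,y)$ if $y$ comes first.

**Lemma 4.** In an optimal ordering of a generic instance, let $x,y_1,\dots,y_k,h$ be consecutive coins, where $k\ge1$ and $y_j<x<h$ for all $j$. Then $y_1<\dots<y_k$, and no coin smaller than $x$ comes after $h$.

*Proof.* Let $A,B$ be the masses just before $x$. Let $\ell(t)=\alpha\bar t+\beta t$ be the chord through $x$ and $h$. Set $y_{k+1}=x$ and define

$$
P_j=y_1\cdots y_j,\qquad Q_j=\bar y_1\cdots\bar y_j,\qquad a_j=\beta AP_j,\qquad b_j=\alpha BQ_j,
$$

$$
C_A=\sum_{j=1}^k\phi(y_j)P_{j-1},\qquad C_B=\sum_{j=1}^k\phi(y_j)Q_{j-1}.
$$

*Step 1: combining two exchanges.* The segment $x,y_1,\dots,y_k,h$ costs

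$$
A\bigl[\ell(x)+xC_A+xP_k\ell(h)\bigr]+B\bigl[\ell(x)+\bar xC_B+\bar xQ_k\ell(h)\bigr].
$$

Swapping $x$ and $h$ raises this by $(h-x)D$, where

$$
D=A[\beta-\alpha+C_A+\alpha P_k]+B[\beta-\alpha-C_B-\beta Q_k].
$$

Moving $x$ to just after $y_k$ raises it by

$$
K=A[\bar xC_A-\ell(x)(1-P_k)]+B[xC_B-\ell(x)(1-Q_k)].
$$

By optimality $D,K\ge0$, so

$$
0\le xD+K=A[C_A-\alpha(1-P_k)+\beta P_{k+1}]-\alpha B(1-Q_{k+1}).
$$

Concavity gives $\phi(y_j)\le\ell(y_j)$, and hence $C_A\le\alpha(1-P_k)+\beta\sum_{j=1}^kP_j$. Also $1-Q_{k+1}=\sum_{i=0}^k y_{i+1}Q_i$. Therefore

$$
\sum_{i=0}^k y_{i+1}(a_i-b_i)\ge0. \tag{2}
$$

The adjacent rule gives $A/B\le\tau(y_1,x)<\alpha/\beta$, so $a_0<b_0$. By (2), $a_i>b_i$ for some $i\le k$. Thus one of $y_1,\dots,y_k$ exceeds $1/2$, and so $x>1/2$. Put $\theta=x/\bar x>1$.

*Step 2: the $y_j$ increase.* We first show that, for $z_1,\dots,z_t\in(0,x]$,

$$
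\sum_{i=1}^t z_1\cdots z_i\le\theta\,(1-\bar z_1\cdots\bar z_t). \tag{3}
$$

The case $t=0$ is trivial. For the inductive step put $g=1-\bar z_2\cdots\bar z_t\in[0,1]$. It suffices to show $z_1(1+\theta g)\le\theta(z_1+\bar z_1g)$. This inequality is affine in $g$. It holds at $g=0$ because $\theta>1$, and at $g=1$ because $z_1\le x$.

Suppose now that $j<k$ is the first index with $y_j>y_{j+1}$. By the adjacent rule,

$$
\frac{AxP_{j-1}}{B\bar xQ_{j-1}}\le\tau(y_{j+1},y_j)<\frac\alpha\beta ,
$$

that is, $\theta a_{j-1}<b_{j-1}$. By (3), the terms of (2) with $i\ge j-1$ sum to at most

$$
(\theta a_{j-1}-b_{j-1})(1-\bar y_j\cdots\bar y_{k+1})<0.
$$

The sequence $\log(a_i/b_i)$ has increments $\log(y_i/\bar y_i)$, so it is convex for $0\le i\le j$. It is negative at $i=0$ and at $i=j-1$, hence also in between. The remaining terms of (2) are therefore negative too, contradicting (2).

So $y_1<\dots<y_k$, and $\log(a_i/b_i)$ is convex for $0\le i\le k$. It starts negative and is positive somewhere, so $a_k>b_k$. Since $x>1/2$, the odds just before $h$ exceed $\tau(x,h)$.

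*Step 3: no smaller coin comes later.* Suppose $z$ is the first coin after $h$ that is smaller than $x$. Let $h=h_1,\dots,h_r$ be the coins from $h$ up to just before $z$. All of them exceed $x>1/2$, so the odds increase along them.

Let $h_t$ be the largest. If $t=1$, the odds before $h_t$ exceed $\tau(x,h_t)$ by Step 2. If $t>1$, the odds before $h_{t-1}$ are at least $\tau(h_{t-1},h_t)>\tau(x,h_t)$. In both cases the odds before $h_r$ exceed $\tau(x,h_t)>\tau(z,h_r)$. This contradicts the adjacent rule for $h_r,z$. ∎

**Proof of Theorem 1.** Index the coins of the rooted problem so that $p_1\le\dots\le p_n$. Suppose the unused indices form an interval $[l,r]$. For $t\in[l,r]$, call each of the sequences

$$
(t,\ l,l+1,\dots,t-1)\qquad\text{and}\qquad(t,\ r,r-1,\dots,t+1)
$$

a *block*. After a block, the unused indices again form an interval. A *block ordering* is a concatenation of blocks, starting from $[1,n]$.

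In a generic instance, every optimal ordering is a block ordering. If the next coin is $l$ or $r$, it forms a block by itself. Otherwise it starts a block, by Lemma 4 or by its mirror image with heads and tails exchanged.

Every instance is a limit of generic ones. Replace $\phi$ by its piecewise linear interpolant at $0,p_1,\dots,p_n,1$, and add $\epsilon(1+t\bar t)$. Then perturb the weights and probabilities, keeping the index order. The cost of each ordering converges as the perturbations vanish. Since there are finitely many orderings, some block ordering is optimal for the original instance.

A best block ordering is a shortest path in an acyclic graph with $O(n^2)$ intervals as nodes and $O(n^3)$ blocks as arcs. For every interval, tabulate its two probability products and the two face contributions of its increasing and decreasing orders. This takes $O(n^2)$ operations, after which each arc length takes $O(1)$ operations. Trying all first coins gives $O(n^4)$ operations, on numbers of polynomial length. ∎

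## 4. The FPTAS

In the unit-cost algorithms of [2, 3], the ordering ends with a part that is sorted for a single face. We show that, after a small perturbation, an optimal ordering has a short *head* and a sorted *tail* at every cost scale. Enumerating the heads would take quasi-polynomial time. We instead show that there are only polynomially many possible tails, and we find the heads by color coding [1].

We use the following result of Naor, Schulman and Srinivasan [7]. For a set $C$ and an integer $L$, one can construct in time $2^{O(L)}\operatorname{poly}(|C|)$ a family of maps $C\to[L]$ such that every subset of size at most $L$ is mapped injectively by some member. This is called a *perfect hash family*.

### 4.1 Perturbing the instance

Consider a rooted problem with $n$ dice. Dice of cost zero can be rolled first and absorbed into the weights, so assume all costs are positive. Put

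$$
R=\lceil 8dn/\varepsilon\rceil\ge16,\qquad \lambda=1-1/R.
$$

First, replace every nonzero $p_{if}$ by the integer power of $\lambda$ lying in $(\lambda^2p_{if},\lambda p_{if}]$. The probabilities of a die now sum to less than 1, but $F$ and (1) still make sense. For the new values write

$$
q_{if}=1-p_{if},\qquad r_{if}=c_i/q_{if}.
$$

Second, process the dice one at a time. Multiply $c_i$ by $\lambda^t$, choosing $t\in\{0,\dots,2dn\}$ so that, for every face $f$ and every earlier die $j$, the ratios $r_{if}$ and $r_{jf}$ differ by a factor of at least $1/\lambda$. Each pair $(j,f)$ excludes at most two values of $t$, so a valid choice exists.

These two changes multiply the objective of each ordering by a factor in $[\lambda^{3dn},1]$. We will solve the perturbed instance within a factor $1+n/R$. This suffices, because

$$
\frac{1+n/R}{\lambda^{3dn}}\le\frac{1+\varepsilon/16}{1-3\varepsilon/8}\le1+\varepsilon .
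$$

From now on all symbols refer to the perturbed instance. We have $3/4\le\sum_fp_{if}\le1$, and

$$
q_{if}\ge 1/R,\qquad p_{ig}\le q_{if}\ \ (g\ne f),\qquad \prod_f q_{if}\le e^{-3/4}<\tfrac12. \tag{4}
$$

Fix an optimal ordering $\sigma$. If $U$ becomes zero along $\sigma$, we take the dice from that point on to be sorted by increasing cost.

**Lemma 5.** If $i$ precedes $j$ in $\sigma$, then $c_i\le Rc_j$.

*Proof.* Let $S$ be the set of dice before $i$. If $U(S)=0$, the claim holds by our convention. Otherwise move $j$ to just before $i$. The term of $j$ rises by at most $c_jU(S)$. The term of $i$ falls by at least $c_iU(S)/R$. No other term rises, so optimality gives the claim. ∎

**Lemma 6.** Let $S$ be a proper prefix of $\sigma$, and suppose $\sum_{g\ne f}A_g(S)<R^{-4}A_f(S)$. Then the next die has the smallest ratio $r_{\cdot f}$ among the dice outside $S$.

*Proof.* Suppose the next die is $i$, but the minimizer is $j\ne i$. Consider the segment from $i$ through $j$. Sort its dice other than $i$ by $r_{\cdot f}$. This does not raise the contribution of face $f$, and it places $j$ directly after $i$.

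Now swap $i$ and $j$. By (1), the contribution of face $f$ falls by

$$
A_f(S)\,c_j\,q_{if}\,(r_{if}/r_{jf}-1)\ \ge\ A_f(S)\,c_j/R^2 .
$$

By Lemma 5, the costs in the segment sum to at most $nRc_j\le R^2c_j$. So the contributions of the other faces rise in total by at most

$$
R^2c_j\sum_{g\ne f}A_g(S)<A_f(S)\,c_j/R^2.
$$

This contradicts optimality. ∎

### 4.2 There are few possible tails

Divide the dice into *classes* $C_k=\{i:R^k\le c_i<R^{k+1}\}$, ignoring empty classes.

Fix a class $C$, and list its dice as $i_1,i_2,\dots$ in the order of $\sigma$. Let $S_t$ be the set of all dice preceding $i_t$, and put $u=U(S_1)$. Call $i_t$ *live* if $U(S_t)>R^{-2}u$. The live dice form an initial segment $i_1,\dots,i_\ell$. Put $L=\lceil7d\log_2R\rceil$.

**Lemma 7.** Without knowing $\sigma$, one can compute in polynomial time a list $\mathcal T(C)$ of at most $1+dn^2R^{10}$ sequences of distinct dice of $C$ with the following property. The sequence $i_1,\dots,i_\ell$ consists of a *head* of at most $L$ dice, followed by a *tail* that belongs to $\mathcal T(C)$.

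*Proof.* Put the empty sequence in the list. Next, for every face $f$ and all $i,j\in C$, let

$$
H=\{x\in C:r_{xf}<r_{jf}\}.
$$

If $\prod_{x\in H}p_{xf}\ge R^{-3}$, consider every $P\subseteq H$ with $\prod_{x\in P}q_{xf}\ge R^{-7}$. For each one, add to the list the set $(H\cup\{j\})\setminus(P\cup\{i\})$, sorted by $r_{\cdot f}$.

To count the sets $P$, use the identity

$$
\sum_{P\subseteq H}\ \prod_{x\in P}q_{xf}\prod_{x\in H\setminus P}p_{xf}=1.
$$

Every admissible $P$ contributes at least $R^{-10}$, so there are at most $R^{10}$ of them. They form a family closed under taking subsets, so they can be enumerated in polynomial time by adding one element at a time.

It remains to prove the stated property. If $\ell\le L$, use the empty tail. Otherwise, let $h$ be the least index for which some face $f$ satisfies $\prod_{s\le h}q_{i_sf}\le R^{-7}$. By (4),

$$
\prod_f\prod_{s\le L}q_{i_sf}\le2^{-L}\le R^{-7d},
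$$

so $h$ exists and $h\le L$.

For $h<t\le\ell$, (4) and the liveness of $i_t$ give

$$
\sum_{g\ne f}A_g(S_t)\le R^{-7}u,\qquad A_f(S_t)>(R^{-2}-R^{-7})u\ge R^{-3}u. \tag{5}
$$

By Lemma 6, each of $i_{h+1},\dots,i_\ell$ has the smallest $f$-ratio among the dice remaining at its turn. In particular, these dice are sorted by $f$-ratio.

Take $j=i_\ell$ and $i=i_h$. Then

$$
\{i_{h+1},\dots,i_{\ell-1}\}\subseteq H\subseteq\{i_1,\dots,i_{\ell-1}\}.
$$

Since $A_f(S_\ell)\le u\prod_{x\in H}p_{xf}$, (5) gives $\prod_{x\in H}p_{xf}\ge R^{-3}$. By the minimality of $h$, the set $P=H\cap\{i_1,\dots,i_{h-1}\}$ is admissible. The corresponding entry of the list is exactly $i_{h+1},\dots,i_\ell$. ∎

### 4.3 A shortest-path computation

For each class fix a perfect hash family with $L$ colors. A class $C=C_k$ has a *local state*, which is *new*, *done*, or a tuple $(T,\chi,J,t,v)$. In the tuple:

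- $T\in\mathcal T(C)$, and $\chi$ belongs to the hash family;
- $J\subseteq[L]$ is the set of colors used so far;
- $t$ is the number of dice of $T$ used so far;
- $v_f$ is the product of $p_{if}$ over the used dice of $C$.

For a new class set $v_f=1$. For a done class set $v_f=\prod_{i\in C}p_{if}$.

A *global state* assigns a local state to every class, subject to one condition: for some $k$, all classes with index below $k$ are done, and all classes with index above $k+1$ are new. A global state determines the number

$$
U=\sum_fw_f\prod_{\text{classes}}v_f.
$$

There are three kinds of arcs between global states. Each changes the local state of one class $C=C_k$, and its length uses the value of $U$ before the change.

1. **Open.** Change a new class to $(T,\chi,\emptyset,0,\mathbf 1)$, for any $T$ and $\chi$. The length is 0.
2. **Pick.** Output a die $i$ and update $v$. Either $i$ is the next die of $T$, and $t$ increases by one; or $i\in C\setminus T$ has $\chi(i)\notin J$, and $\chi(i)$ is added to $J$. The length is $c_iU$.
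3. **Close.** Output all unused dice of $C$, in any order, and mark $C$ done. The length is $(|C|-|J|-t)R^{k+1}U$.

The graph is acyclic. Any path from "all new" to "all done" outputs every die exactly once. Its length is at least the objective value of the ordering it outputs.

We claim that some such path has length at most $(1+n/R)F(\sigma)$. Scan $\sigma$, and handle each die $i$ as follows.

- If its class is done, skip it.
- If its class is new, first open the class. Use the tail given by Lemma 7 and a coloring that is injective on the head.
- If $i$ is live, pick it. If it is also the last die of its class, close the class, at length 0.
- If $i$ is not live, close its class.

By Lemma 5, when $C_k$ is opened, all dice in classes of index at most $k-2$ have been scanned. Those classes are therefore done, so every state on this path is a valid global state.

The dice already output always include all previously scanned dice. Hence each pick has length at most the corresponding term of $F(\sigma)$. For the same reason, closing $C_k$ at a non-live die has length at most

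$$
nR^{k+1}\cdot R^{-2}u\le (n/R)\,c_{i_1}U(S_1).
$$

The quantities $c_{i_1}U(S_1)$, one for each class, are distinct terms of $F(\sigma)$. This proves the claim.

Finally we bound the size of the graph. Every nonzero perturbed probability is $\lambda^e$ with $e\le R|I|+2$. So each $v_f$ is 0 or $\lambda^e$ with $e\le n(R|I|+2)$. Also $2^{O(L)}=R^{O(d)}$. Each class thus has $(|I|/\varepsilon)^{O(d)}$ local states. A global state is specified by the lowest class that is not done and by at most two local states. All numbers have length polynomial in $|I|/\varepsilon$.

A shortest path can therefore be found in time $(|I|/\varepsilon)^{O(d)}$. This proves Theorem 2. ∎

## 5. NP-hardness

Membership in NP is clear. We reduce from PARTITION: given positive integers $b_1,\dots,b_r$, are there signs with $\sum_g\pm b_g=0$?

Say that an objective *encodes* the PARTITION instance if we can compute a rational threshold such that the minimum of the objective is at most the threshold exactly when the answer is yes. We construct three such objectives in turn: one over sign vectors, one over arrangements of numbers, and one over orderings of dice. Each step uses the following fact.

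**Lemma 8.** Let $M$ be a positive integer. Suppose the numbers $t_0,\dots,t_k$ and all coefficients of the polynomial $\Phi(\eta)=\sum_i\varphi_i\eta^i$ lie in $\frac1M\mathbb Z\cap[-M,M]$. If $0<\eta\le1/(10M^2)$, then

$$
\Phi(\eta)\le\sum_{i\le k}t_i\eta^i+\frac{\eta^k}{2M}
\iff
(\varphi_0,\dots,\varphi_k)\le(t_0,\dots,t_k)\text{ lexicographically.}
$$

*Proof.* Consider the difference of the two sides as a polynomial in $\eta$. Its first nonzero coefficient has index at most $k$ and absolute value at least $1/(2M)$. All its coefficients have absolute value at most $3M$. Since $3M\eta/(1-\eta)<1/(2M)$, the first nonzero coefficient determines the sign. ∎

All numbers below come from explicit sums, products and quotients, and from one linear recurrence with constant coefficients. They have polynomial length. In each use of Lemma 8, multiplying out denominators and bounding absolute values gives an $M$ of polynomial length that works for all feasible solutions at once.

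We prove both parts of Theorem 3 together. Put

$$
(a,c)=(1,2)\ \text{ for part (a)},\qquad (a,c)=(\tfrac14,1)\ \text{ for part (b)},
$$

$$
q=\tfrac1{1000},\qquad p=1-q,\qquad\rho=apq,\qquad m=3r,\qquad N=2m.
$$

### 5.1 Choosing signs

Let $\gamma_k=\rho^k+\rho^{N-k}$ for $1\le k<m$, and let $\gamma_m=\rho^m$. For $\delta\in\mathbb Q^m$ and $s\in\{\pm1\}^m$, define

$$
E_\delta(s)=\sum_{k=1}^m\gamma_k(s_1\delta_1+\dots+s_k\delta_k)^2 .
$$

**Lemma 9.** One can compute $\delta$ such that $E_\delta$ encodes the PARTITION instance.

*Proof.* Divide the positions into consecutive triples $g=1,\dots,r$. Call $s$ *coherent* if it is constant on every triple. Let $\mu=\min_k\gamma_k$ and $D_g=(\mu^2/r)^g$, and note that all $\gamma_k\le1$.

For triple $g$, abbreviate $\gamma'=\gamma_{3g-2}$ and $\gamma''=\gamma_{3g-1}$. Define $\delta=\delta^0+\eta\delta^1$, where the entries on this triple are

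$$
\delta^0=D_g(\gamma'',\,-\gamma'-\gamma'',\,\gamma'),\qquad \delta^1=(0,\ e_g,\ b_g-e_g).
$$

Here $e_g$ is determined by $\gamma''e_g+b_g\sum_{k\ge3g}\gamma_k=b_g$.

*The minimizers of $E_{\delta^0}$ are exactly the coherent vectors.* For coherent $s$, the running sums in triple $g$ are $\pm D_g(\gamma'',-\gamma',0)$. So all coherent vectors have the same value.

For any other $s$, let $g$ be the first triple on which $s$ is not constant. The running sums in that triple are $\pm D_g$ times one of

$$
(\gamma'',-\gamma',-2\gamma'),\qquad(\gamma'',\gamma'+2\gamma'',2\gamma''),\qquad(\gamma'',\gamma'+2\gamma'',2\gamma'+2\gamma'').
$$

This triple therefore contributes at least $4\mu^3D_g^2$ more than in the coherent case. The later triples can save at most their entire coherent contribution, which is at most $\sum_{h>g}2D_h^2\le2\mu^4D_g^2$. So $s$ is strictly worse.

*The value of $E_\delta$ on coherent vectors.* Let $z^g\in\mathbb Q^m$ be the vector of running sums of $\delta$ after all entries outside triple $g$ are set to zero. Then $z^g_k=0$ for $k<3g-2$, and $z^g_k=\eta b_g$ for $k\ge3g$. The choices of $\delta^0$ and $e_g$ give $\sum_k\gamma_kz^g_k=\eta b_g$. Hence, for $g<h$,

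$$
\sum_k\gamma_kz^g_kz^h_k=\eta b_g\sum_k\gamma_kz_k^h=\eta^2b_gb_h.
$$

For coherent $s$ it follows that

$$
E_\delta(s)=\sum_g\Bigl(\sum_k\gamma_k(z^g_k)^2-\eta^2b_g^2\Bigr)+\eta^2\Bigl(\sum_g s_{3g}b_g\Bigr)^2 .
$$

The first sum is a quadratic polynomial in $\eta$ that does not depend on $s$. Apply Lemma 8, with its coefficients as $t_0,t_1,t_2$, to fix $\eta$ and the threshold. ∎

### 5.2 Arranging numbers

For $x\in\mathbb Q^N$, write $X_j=x_1+\dots+x_j$ and $W_j(x)=\sum_{1\le i<l\le j}x_ix_l$. For $\psi\in\mathbb Q^{N-1}$, define

$$
G_\psi(x)=\sum_{j=1}^{N-1}\rho^j\bigl(\psi_jX_j+W_j(x)\bigr).
$$

Let $\psi^0_j=\rho^{N-2j}-1$. The next step forces pairs of nearly equal numbers into mirror-image positions. This device is familiar from hardness proofs for V-shaped schedules, such as [5].

**Lemma 10.** One can compute a multiset $\mathcal X$ of $N$ rationals, a vector $\psi^1$ and a number $H_0$ with the following property. For every rational $H\ge H_0$, the objective $G_{H\psi^0+\psi^1}$, taken over all arrangements $x$ of $\mathcal X$, encodes the PARTITION instance.

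*Proof.* Take $\delta$ from Lemma 9 and choose $\Delta>2\max_k|\delta_k|$. Let $\mathcal X$ consist of the numbers $-k\Delta\pm\delta_k$ for $1\le k\le m$. We have

$$
\frac1H\,G_{H\psi^0+\psi^1}(x)=\sum_{i=1}^N h_ix_i+\frac1H\,G_{\psi^1}(x),
\qquad h_i=\sum_{j=i}^{N-1}(\rho^{N-j}-\rho^j).
$$

Here $h_i=h_{N+1-i}$ and $h_1<\dots<h_m$. By the rearrangement inequality, $\sum_i h_ix_i$ is minimized exactly when, for each $k$, the pair $-k\Delta\pm\delta_k$ occupies positions $k$ and $N+1-k$. These are the arrangements $x=\hat x+\xi$ with

$$
\hat x_k=\hat x_{N+1-k}=-k\Delta,\qquad \xi_k=-\xi_{N+1-k}=s_k\delta_k\qquad(1\le k\le m),
$$

where $s\in\{\pm1\}^m$. The running sums $\Xi_j$ of $\xi$ satisfy $\Xi_N=0$ and $\Xi_{N-k}=\Xi_k$.

Let $Q$ be the quadratic form $\sum_{j<N}\rho^jW_j$, and let $g=\nabla Q(\hat x)$. Choose $\psi^1_j=\rho^{-j}(g_{j+1}-g_j)$. Summation by parts gives

$$
\sum_{j<N}\rho^j\psi^1_j\,\Xi_j+\sum_i g_i\xi_i=0.
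$$

So the terms linear in $\xi$ cancel, and $G_{\psi^1}(\hat x+\xi)=G_{\psi^1}(\hat x)+Q(\xi)$.

Finally, $W_j(\xi)=\frac12\bigl(\Xi_j^2-\sum_{i\le j}\xi_i^2\bigr)$, and $\xi_i^2$ does not depend on $s$. Therefore

$$
G_{\psi^1}(\hat x+\xi)=\text{const}+\tfrac12E_\delta(s),
$$

with a computable constant. Apply Lemma 8 with $\eta=1/H$. ∎

### 5.3 A base instance of dice

We use two kinds of dice:

- A *red* die with parameter $u$ has probabilities $(au,\ a(1-u),\ 1-a)$ and cost 1.
- A *blue* die with parameter $v$ has probabilities $(v,\ 1-v,\ 0)$ and cost $c$.

In part (a) these are coins with costs 1 and 2. In part (b) they are three-sided dice with unit costs.

Define $p^*$, $q^*=1-p^*$ and $\kappa$ by

$$
\kappa=\frac{(c+q)p^*}{p}=\frac{(c+p)q^*}{q}. \tag{6}
$$

Then $p<p^*<1$. The *base instance* has one *special* red die with parameter $p^*$, $N$ ordinary red dice with parameter $p$, and $N$ blue dice with parameter $q$.

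An ordering is *alternating* if its colors are red, blue, red, …, red. Suppose its red parameters are $u_0,\dots,u_N$ and its blue parameters are $v_0,\dots,v_{N-1}$, in order. Grouping each blue die with the next red die shows that its cost is

$$
1+c(1-a)+\sum_{j=0}^{N-1}T_j, \tag{7}
$$

where, writing $\bar t=1-t$,

$$
T_j=a^{j+1}\Bigl[(c+v_j)\prod_{i\le j}u_i\prod_{i<j}v_i+(c+\bar v_j)\prod_{i\le j}\bar u_i\prod_{i<j}\bar v_i\Bigr].
$$

The term $c(1-a)$ accounts for the first die showing face 3.

**Lemma 11.** Up to swapping the first two dice, the optimal orderings of the base instance are exactly the alternating orderings that start with the special die.

*Proof.* A red die and a blue die together cost at most 3. Together they multiply the masses of faces 1 and 2 by at most $q$ each, and they make the mass of face 3 zero. We show that a first departure from alternation is never optimal.

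*The first two dice.* An alternating ordering costs at most $1+c+6q/(1-q)<1+c+0.01$. Starting with two blue dice costs at least $2c+p^2$. Starting with two red dice costs at least $2+p^2+p^3$ in part (a), and at least $2+9/16$ in part (b). All these values are larger. So we may assume that an optimal ordering starts red, blue.

*After one or more red–blue pairs.* Scale the masses of faces 1 and 2 to $(A,1)$. By (6), $A$ equals $1$ or $(c+p)/(c+q)$, so $1\le A\le1+1/c$. Continuing to alternate costs at most

$$
(A+1)+ca(A+q)+\frac{3q(A+1)}{1-q}<A+1+caA+0.02 .
$$

Rolling a blue die next costs at least $c(A+1)+p$, since a red die remains. This exceeds the last bound by $1.979-A>0$ in part (a), and by $0.979-A/4>0$ in part (b).

*After one or more pairs and one further red die.* Suppose dice remain, so that both colors remain. Scale the masses to $(1,B)$, where $B\le q/p$. Continuing to alternate costs at most

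$$
c(1+B)+\frac{3(q+B)}{1-q}<c+0.01.
$$

Rolling a red die next costs at least $\min(1+2p,\ 1+p+p^2)$ in part (a), and at least $1+p/4$ in part (b). Both values are larger.

Thus optimal orderings alternate. Expression (7) is affine in each $u_z$. If the special die has red index $z$, the cost is therefore a constant minus

$$
(p^*-p)\,a\,(p-q)\sum_{j=z}^{N-1}\rho^j .
$$

This is minimized only at $z=0$. ∎

### 5.4 Proof of Theorem 3

Perturb the base instance, leaving all costs unchanged:

- the special die gets parameter $p^*+\eta x_0$;
- the ordinary red dice get parameters $p+\eta x$, for $x\in\mathcal X$;
- the blue dice get parameters $q+\eta y_j$, where $y_0<\dots<y_{N-1}$.

The numbers $x_0$, $y_j$ and $\eta$ are chosen below. The cost of each ordering is a polynomial in $\eta$. We minimize its first three coefficients lexicographically.

**Constant coefficient.** By Lemma 11, we may restrict attention to alternating orderings that start with the special die. Let $x_1,\dots,x_N$ be the arrangement of $\mathcal X$ in such an ordering, and let $y'_0,\dots,y'_{N-1}$ be the arrangement of the $y_j$. By (6),

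$$
T_j=a\kappa\rho^j\Bigl[p\,\alpha_j\prod_{i=1}^j\Bigl(1+\frac{\eta x_i}p\Bigr)+q\,\beta_j\prod_{i=1}^j\Bigl(1-\frac{\eta x_i}q\Bigr)\Bigr], \tag{8}
$$

where

$$
\alpha_j=\Bigl(1+\frac{\eta x_0}{p^*}\Bigr)\Bigl(1+\frac{\eta y'_j}{c+q}\Bigr)\prod_{i=0}^{j-1}\Bigl(1+\frac{\eta y'_i}q\Bigr),
$$

$$
\beta_j=\Bigl(1-\frac{\eta x_0}{q^*}\Bigr)\Bigl(1-\frac{\eta y'_j}{c+p}\Bigr)\prod_{i=0}^{j-1}\Bigl(1-\frac{\eta y'_i}p\Bigr).
$$

**Linear coefficient.** The variables $x_1,\dots,x_N$ cancel at first order in (8). The coefficient of $\eta y'_i$ in $\sum_jT_j$ is

$$
a\kappa\Bigl[\rho^i\Bigl(\frac p{c+q}-\frac q{c+p}\Bigr)+\Bigl(\frac pq-\frac qp\Bigr)\sum_{j=i+1}^{N-1}\rho^j\Bigr],
$$

which is strictly decreasing in $i$. So the linear coefficient is minimized exactly when $y'=y$. The arrangement of $\mathcal X$ remains free.

**Quadratic coefficient.** Expand (8) with $y'=y$, using $1/p+1/q=1/(pq)$. The coefficient of $\eta^2$ in the cost is

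$$
\text{const}+\frac{a\kappa}{pq}\,G_\psi(x),
$$

where the constant is computable and does not depend on the arrangement, and

$$
\psi_j=\zeta+\nu y_j+\sum_{i=0}^{j-1}y_i,\qquad
\zeta=\frac{pq\,x_0}{p^*q^*},\qquad
\nu=pq\Bigl(\frac1{c+q}+\frac1{c+p}\Bigr). \tag{9}
$$

**Choosing the perturbations.** We need a number $\zeta$ and a strictly increasing $y$ for which (9) gives $\psi=H\psi^0+\psi^1$ with $H\ge H_0$. The map $(\zeta,y)\mapsto\psi$ is linear, so we realize $\psi^0$ and $\psi^1$ separately.

For $\psi^0$, put

$$
\omega=\rho^{-2},\qquad C=\frac{\rho^N}{\nu+1/(\omega-1)},\qquad y^0_j=C\omega^j,\qquad\zeta^0=\frac C{\omega-1}-1.
$$

Substituting into (9) gives $\rho^N\omega^j-1=\psi^0_j$. The sequence $y^0$ is strictly increasing.

For $\psi^1$, put $\zeta^1=y^1_0=0$ and

$$
y^1_j=\frac1\nu\Bigl(\psi^1_j-\sum_{i<j}y^1_i\Bigr)\qquad(1\le j<N).
$$

Choose $H\ge H_0$, of polynomial length, large enough that $y=Hy^0+y^1$ is strictly increasing. Set $\zeta=H\zeta^0$, which determines $x_0$.

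By Lemma 10, the quadratic coefficient, restricted to the orderings that minimize the first two coefficients, encodes the PARTITION instance. Let $t_0,t_1$ be the lexicographically minimal values of the first two coefficients. They can be computed from any one of these orderings. Let $t_2$ be the encoding threshold.

Choose $\eta>0$, of polynomial length, small enough that Lemma 8 applies and all parameters lie in $(0,1)$. Lemma 8 then gives a rational threshold that some ordering of the dice meets exactly when the PARTITION instance has a solution. This proves both parts of Theorem 3. ∎
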